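\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\g{{\sf g}}
\def\dc{d_\circ}
\def\bx{\langle x\rangle}
\def\tp{\tilde p}
\def\tq{\tilde q}
\def\pf{\noindent{\it Proof.}~}
\def\qed{\hfill\rule{3pt}{6pt}\medskip}
\def\sub#1{\bigskip\noindent{\bf #1}~}
\begin{document}

\begin{center}
{\Large One dimensional lattice random walks absorbed at a point:\\ beyond the parabolic region}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $q^n(x,y)$ be the transition probability of a random walk on $\Z$ with zero mean and finite variance, absorbed at the origin. Uchiyama found its asymptotic form for $|x|\vee|y|=O(\sqrt n)$. Under the same hypotheses we obtain a formula of the same relative precision for all larger $y$ that the free walk reaches with probability $e^{-o(n)}$, in particular up to $|y|=o(n)$. We give necessary and sufficient conditions for Uchiyama's formula itself to persist. For exponentially bounded and for regularly varying tails we obtain explicit asymptotic equivalents, uniform in both space variables.
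\end{abstract}

\section*{Introduction}

Let $S_n=S_0+Y_1+\cdots+Y_n$ be an irreducible random walk on $\Z$ whose steps are independent copies of $Y$. Our standing assumption is
\begin{equation}\label{mom}
EY=0,\qquad \sigma^2:=EY^2<\infty .
\end{equation}
Write $P_x$ for the law of the walk started at $x$, and put $\tau=\inf\{k\ge1:S_k=0\}$ and
$$p^n(z)=P_0[S_n=z],\qquad q^n(x,y)=P_x[S_n=y,\ \tau>n].$$

Kesten \cite{K} found the asymptotic form of $q^n(x,y)$ for fixed $x,y$. Uchiyama \cite[Theorem 1.1]{U1} made it uniform in the parabolic region $|x|\vee|y|=O(\sqrt n)$; outside this region his theorem gives an upper bound. His later papers treat finite absorbing sets \cite{U2}, passage across the origin without a third moment \cite{U2,U3}, and stable limits \cite{U4}. Their asymptotic formulas again concern typical displacements.

More is known for absorption on a half line. See \cite{F,GX,T} for uniform approximations and expansions, some of which reach moderate deviations, and \cite{B,DJ} for large deviations under exponential moments and in the stable case. These results do not determine $q^n$, because our walk may jump over the origin. Moreover, an example of Addario-Berry and Reed \cite{AR} shows that under (\ref{mom}) one long step can change the order of magnitude in the ballot theorem once $y$ is large. So the parabolic formula cannot be expected to extend unchanged.

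We show that it extends to every walk satisfying (\ref{mom}) once it is written in terms of two differences of $p^n(y)$: one of order one in space, and one of order one half in time. The proof rests on a lower bound for the time increments of $p^n(y)$, in the spirit of the Li--Yau inequality \cite{LY}, and on a lower bound for $q^n(0,y)$ obtained by cyclic shifts, as in the classical ballot theorem. We then decide when the original formula remains true, and compute the extra term produced by a regularly varying tail.

\section{Statements of Results}

Put $p=p^1$ and $p^j=0$ for $j<0$. Let $a(x)=\sum_{n\ge0}[p^n(0)-p^n(-x)]$ be the potential function. It satisfies $\sigma^2a(x)\ge|x|$, and $\sigma^2a(x)\sim|x|$ as $|x|\to\infty$ \cite{S,U1}. We write
$$a^*(x)={\bf 1}(x=0)+a(x),\quad \bx=|x|+1,\quad n_*=\sigma^2n,\quad \g_n(u)=\frac{e^{-u^2/2n_*}}{\sqrt{2\pi n_*}} .$$
Let $\dc$ be the period and fix $\xi$ with $p(\xi)>0$. A pair $(k,v)$ is {\it admissible} if $v\equiv k\xi\pmod{\dc}$; otherwise $p^k(v)=0$.

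The letter $a_\circ$ stands for an arbitrary constant greater than $1$, and $c,C$ for positive constants that may change from line to line. $A\sim B$ means $A=B(1+o(1))$. A relation holds {\it uniformly} under given constraints if it holds along every sequence satisfying them, so in proofs we may pass to subsequences.

\sub{1.1.} When $p^n(y)>0$ put
$$I_n(y)=1+\log^+\frac1{\sqrt n\,p^n(y)} .$$
We shall see that $I_n(y)\le C(1+y^2/n)$ for admissible $(n,y)$ with $y=o(n)$. Thus $y=o(n)$ implies $I_n(y)=o(n)$. With $\N=\{1,2,\ldots\}$, define
$$F_n(x,y)=\dc\sigma^2\sum_{k\in\dc\N}\frac{\g_k(x)}{k}\,\big[p^n(y)-p^{n-k}(y)\big].$$
Let $n'$ be the least integer $\ge n$ for which $(n',y-x)$ is admissible. For aperiodic walks $n'=n$.

\begin{thm}\label{T1}
As $n\to\infty$, the following hold uniformly for $y$ such that $p^n(y)>0$, $|y|\ge\sqrt n/a_\circ$ and $I_n(y)=o(n)$.

{\bf (i)} Uniformly in $x\in\Z$,
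\begin{equation}\label{main}
q^{n'}(x,y)=p^{n'}(y-x)-p^n(y)+a^*(x)F_n(x,y)+o\big(\bx F_n(0,y)\big).
\end{equation}

{\bf (ii)} \ $c\,n^{-1/2}p^n(y)\le F_n(0,y)\le C\sqrt{I_n(y)/n}\;p^n(y)$.

{\bf (iii)} For each fixed $x$ with $\sigma^2a^*(x)>|x|$,
\begin{equation}\label{fixed}
q^{n'}(x,y)\sim a^*(x)F_n(0,y)+\frac{x}{\dc}\big[p^n(y-\dc)-p^n(y)\big].
\end{equation}
\end{thm}

The error in (\ref{main}) is $o(\bx q^n(0,y))$. In the parabolic region this is the error $o(\bx|y|n^{-3/2})$ of \cite{U1}. The condition in (iii) fails only if $x>0$ and $P[Y\le-2]=0$, or $x<0$ and $P[Y\ge2]=0$. The upper bound in (ii) is a case of the following bound, which has no restriction on the range.

\begin{prop}\label{P1}
For all $n\ge1$ and all $x,y$ with $p^n(y-x)>0$,
$$q^n(x,y)\le C\bx\min\Big\{\frac{|y|}n,\ \sqrt{\frac{I_n(y-x)}n}\Big\}\,p^n(y-x).$$
\end{prop}

\sub{1.2.} Put
$$\Psi_n(x,y)=1-\exp\Big\{-\frac{\sigma^4a^*(x)a(-y)+xy}{n_*}\Big\}.$$
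Parts (i) and (ii) of \cite[Theorem 1.1]{U1} together say that, uniformly for $|x|\vee|y|\le a_\circ\sqrt n$,
\begin{equation}\label{U}
q^n(x,y)=p^n(y-x)\big[\Psi_n(x,y)+o(\bx|y|/n)\big].
\end{equation}
The next theorem tells how far this formula extends.

\begin{thm}\label{T2}
{\bf (i)} Let $z=z_n$ satisfy $p^n(z)>0$, $|z|/\sqrt n\to\infty$ and $z/n\to0$. Then (\ref{U}) holds uniformly for $y-x=z$, $|x|\le a_\circ n/|z|$ if and only if
\begin{equation}\label{crit}
\frac{p^n(z-\dc)}{p^n(z)}-1\sim\frac{\dc z}{n_*}.
\end{equation}

{\bf (ii)} The relation
\begin{equation}\label{equiv}
q^n(x,y)\sim p^n(y-x)\Psi_n(x,y)\qquad(n\to\infty)
\end{equation}
holds uniformly for all $x,y$ with $0\le y-x=o(n)$ if and only if $Ee^{\e Y}<\infty$ for some $\e>0$.
\end{thm}

Part (ii) puts no further condition on the left tail. It includes the case $x<0<y$, where $\Psi_n$ may be much smaller than $\bx|y|/n$. Results for $y\le x$ follow by considering $-S_n$.

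\sub{1.3.} Reversing the order of the steps gives the duality $q^n(x,y)=q^n(-y,-x)$ for $xy\ne0$. For $y\ge x$ it is therefore enough to consider $|x|\le y$.

\begin{thm}\label{T3}
Suppose that $E|Y|^{2+\delta}<\infty$ for some $\delta>0$ and that $p(w)$ varies regularly as $w\to+\infty$. Then, uniformly for $|x|\le y$, as $n\to\infty$ and $(y-x)/\sqrt n\to\infty$,
\begin{equation}\label{RV}
q^n(x,y)\sim\g_n(y-x)\Psi_n(x,y)+p(y-x)\int_0^n\!\!\int_{|u|<\sigma^2a^*(x)}\g_s(u)\,du\,ds .
\end{equation}
\end{thm}

There is no upper restriction on $y$, and no third moment is needed even if $x<0$. The remaining pairs have $y-x=O(\sqrt n)$, and for them (\ref{equiv}) holds whenever $E[Y^3;Y>0]<\infty$ (see 4.3). So if both tails of $p$ vary regularly and $E|Y|^3<\infty$, we have an asymptotic equivalent of $q^n$ on the whole of $\Z^2$.

\medskip
{\sc Remark.} (a) Both bounds in Theorem \ref{T1}(ii) are attained up to constants: the upper one in the setting of (\ref{equiv}), the lower one in that of (\ref{RV}) for large $y$.

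(b) For simple random walk $q^n(0,y)=(y/n)p^n(y)$ for $y>0$, while $\Psi_n(0,y)=1-e^{-y/n}$. Hence $o(n)$ cannot be replaced by $\e n$ in Theorem \ref{T2}(ii). For the same walk $F_n(0,n)/q^n(0,n)=\zeta(3/2)/(2\sqrt\pi)\neq1$, so the condition on $I_n$ cannot be dropped from Theorem \ref{T1}.

(c) When $|x|\to\infty$ the error in (\ref{main}) may exceed $q^n(x,y)$, as already happens in (\ref{U}) for $xy<0$. Equivalents that are uniform in $x$ are proved here only under the tail conditions of Theorems \ref{T2}(ii) and \ref{T3}.

\medskip
Section 2 collects the tools. Section 3 uses only (\ref{mom}) and proves Proposition \ref{P1}, Theorem \ref{T2}(i) and Theorem \ref{T1}. Section 4 studies walks with small drift and proves Theorem \ref{T2}(ii). Section 5 proves Theorem \ref{T3}.

\section{Preliminary Lemmas}

\sub{2.0.} Put $f_x(k)=P_x[\tau=k]$. Since the walk is recurrent,
\begin{equation}\label{fp}
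q^n(x,y)=\sum_{k\ge1}f_x(k)\big[p^n(y-x)-p^{n-k}(y)\big].
\end{equation}
By \cite[(1.5), (2.2)]{U1},
\begin{equation}\label{qb}
q^k(x,y)\le C\bx|y|k^{-3/2},\qquad \sum_{k\ge0}q^k(v,v)=a(v)+a(-v)\quad(v\ne0).
\end{equation}
Conditioning on the last step gives $f_x(k)\le C\bx k^{-3/2}$. As $k\to\infty$, uniformly in $x$ with $(k,-x)$ admissible,
\begin{equation}\label{A}
f_x(k)=\dc\sigma^2a^*(x)\g_k(x)/k+o(\bx k^{-3/2}).
\end{equation}
For $\dc=1$ this is contained in \cite[Theorem A]{U1}. In general, for $x\ne0$ we have $f_x(k)=q^k(0,-x)\le Ck^{-1/2}P_0[\tau>k/2]\le C/k$. This settles the case $|x|/\sqrt k\to\infty$, and (\ref{U}) settles $x=O(\sqrt k)$. For $x=0$, condition on the first step and use $Ea(Y)=1$.

Summing (\ref{A}) when $x=O(\sqrt k)$, and using Kolmogorov's inequality otherwise, we get, uniformly in $x$,
\begin{equation}\label{tail}
P_x[\tau>k]\sim\int_{|u|<\sigma^2a^*(x)}\g_k(u)\,du\asymp1\wedge\frac{\bx}{\sqrt k}.
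\end{equation}
The integral is the tail of a Brownian passage time. Taking Laplace transforms of the two tails gives, uniformly in $x$,
\begin{equation}\label{lap}
1-E_xe^{-\sigma^2\theta^2\tau/2}\sim1-e^{-|\theta|\sigma^2a^*(x)}\qquad(\theta\to0).
\end{equation}

Put $\la(x)=\sigma^2a^*(x)+x\ge0$. Let $q_-^k$ be the transition probability of the walk absorbed on $[0,\infty)$, and $G=\sum_{k\ge0}q_-^k$. We apply \cite[(2.1), (2.9)]{U1} to $-S_n$. For $x<0<u$, the first formula reads $G(x,-u)=2\sigma^{-2}\sum_{0\le i<|x|\wedge u}\alpha_{|x|-i}\beta_{u-i}$, where $\alpha_j,\beta_j$ are positive and tend to $1$. Hence, for $x,x'<0$,
\begin{equation}\label{G}
G(x,-u)\asymp|x|\wedge u,\qquad G(x,-u)\sim G(x',-u)\ \ \mbox{as }(|x|\wedge|x'|)-u\to\infty .
\end{equation}
The second formula reads
\begin{equation}\label{lam}
\la(x)=\sum_{u,v\ge1}G(x,-u)\,p(u+v)\,\la(v)\qquad(x<0).
\end{equation}
So on the negative integers $\la$ vanishes if $P[Y\ge2]=0$, and is bounded away from zero otherwise. It has a finite limit at $-\infty$ if $E[Y^3;Y>0]<\infty$. Finally, for $x<0<y$ and $z=y-x$,
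\begin{equation}\label{expo}
\sigma^4a(x)a(-y)+xy=\la(x)\big(z+\la(-y)\big)+|x|\big(\la(-y)-\la(x)\big)\ge\la(x)y .
\end{equation}

\sub{2.1.} We use the classical method of truncation and exponential tilting (see \cite{N,DDS}). For $\Gamma\subset\Z$ and real $\theta$ put
$$\bar p=p{\bf 1}_\Gamma,\quad r=p-\bar p,\quad \rho=P[Y\notin\Gamma],\quad Z=Z(\theta)=\sum_we^{\theta w}\bar p(w),\quad \tp(w)=\frac{e^{\theta w}\bar p(w)}{Z}.$$
Steps outside $\Gamma$ are called {\it long}. A bar on a kernel means that long steps are forbidden. A tilde refers to the walk with step law $\tp$, whose mean is denoted by $\mu$. Thus
\begin{equation}\label{tilt}
\tp^k(v)=e^{\theta v}Z^{-k}\bar p^k(v),\qquad \tq^k(u,v)=e^{\theta(v-u)}Z^{-k}\bar q^k(u,v).
\end{equation}
We let $\Gamma$ and $\theta$ vary with a scale $h\to\infty$, subject to the following condition.

\medskip\noindent
(T) \ $\rho=o(h^{-2})$ and $\theta=O(1/h)$. Moreover, either $\theta w\le C$ on $\Gamma$, or $\theta\ge0$ and $Ee^{\e Y}<\infty$ for some $\e>0$.

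\begin{lem}\label{L1}
Under (T), $\log Z=\frac12\sigma^2\theta^2+o(h^{-2})$ and $\mu=\sigma^2\theta+o(1/h)$. Furthermore, for admissible $(k,v)$ and $(j,u)$ with $k\ge1$ and $|j|\le k/2$:

{\rm (a)} $\tp^k(v)\le C\sqrt k/\big(k+(v-k\mu)^2\big)$;

{\rm (b)} $\tp^k(v)=\dc\g_k(v-k\mu)+o(k^{-1/2})$ as $k\wedge h\to\infty$;

{\rm (c)} $|\tp^{k-j}(v-u)-\tp^k(v)|\le C\big(|u-j\mu|k^{-1}+|j|k^{-3/2}\big)$.
\end{lem}

\pf We have $Z(0)=1-\rho$ and $Z'(0)^2\le\sigma^2\rho$. By dominated convergence $Z''\to\sigma^2$ between $0$ and $\theta$, and $\sum(1+w^2)|\tp(w)-p(w)|\to0$. Taylor's formula gives the first assertion.

Let $\phi$ be the characteristic function of $\tp$. Eventually $\tp\ge p/2$ on a fixed finite part of the support whose differences generate $\dc\Z$. So $|\phi(t)|\le e^{-ct^2}$ for $|t|\le\pi/\dc$. Also
$$\tp^k(v)=\frac{\dc}{2\pi}\int_{|t|\le\pi/\dc}\phi(t)^ke^{-itv}dt .$$
This gives $\tp^k\le Ck^{-1/2}$. It also gives (b) in the usual way, since the squared steps are uniformly integrable. For (c) we may take $j\ge0$ and use $|1-\phi(t)^je^{-itu}|\le|t||u-j\mu|+Cjt^2$. For (a), one half of the path must deviate from its mean by at least $|v-k\mu|/2$. Apply Chebyshev's inequality to that half and the bound $Ck^{-1/2}$ to the other. \qed

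The lemma applies to $p$ itself, so
\begin{equation}\label{far}
\max_{j\le n}p^j(y)\le C\sqrt n/y^2 .
\end{equation}
By continuity of $\mu$ in $\theta$, the first assertion allows us to prescribe $\mu$, as we do several times below. For instance, let $(n,z)$ be admissible, $|z|/\sqrt n\to\infty$ and $z=o(n)$. Taking $h=n/|z|$, $\Gamma=[-h,h]$ and $\mu=z/n$, we obtain
\begin{equation}\label{low}
p^n(z)\ge\bar p^n(z)=n^{-1/2}\exp\{-(1+o(1))z^2/2n_*\}.
\end{equation}
Together with the local limit theorem this proves the bound $I_n(z)\le C(1+z^2/n)$ announced in 1.1.

\sub{2.2.} The next three inequalities need no information on the tails of $Y$.

\begin{lem}\label{L2}
If $(n,y-x)$ is admissible and $l\ge x^2\vee C$, then
$$\sum_{k>l}k^{-3/2}p^{n-k}(y)\le Cl^{-1/2}p^n(y-x).$$
\end{lem}

\pf Decomposing at the last visit to the origin,
$$p^{n-k}(y)=\sum_iq^i(0,y)p^{n-i-k}(0),\qquad p^n(y-x)\ge\sum_iq^i(0,y)p^{n-i}(-x).$$
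If $q^i(0,y)>0$ and $j=n-i>l$, then $(j,-x)$ is admissible. The local limit theorem then gives $\sum_{k>l}k^{-3/2}p^{j-k}(0)\le C(lj)^{-1/2}\le Cl^{-1/2}p^j(-x)$. \qed

\begin{lem}\label{L3}
For all $j\ge1$ and $y\in\Z$ there is a real number $s$ such that
$$p^j(y-w)\ge p^j(y)+sw-C\frac{w^2}{j}\,p^j(y)-Ce^{-cj}\qquad\mbox{for all }w\in\dc\Z .$$
\end{lem}

\pf We may suppose that $j$ is large. We extract a Bernoulli part, as in \cite{M}. Choose $m_0$ with $\e:=p^{m_0}(0)\wedge p^{m_0}(\dc)>0$. Then $p^j$ is the law of $U+\dc V$, where, given $(U,m)$, the variable $V$ has the binomial mass function $b_m$ with parameters $(m,\frac12)$, and $m$ is binomial with parameters $(\lfloor j/m_0\rfloor,2\e)$. For some $c_1>0$ we have $P[V\wedge(m-V)<c_1j]\le Ce^{-cj}$.

Suppose $i\wedge(m-i)\ge c_1j$. Then $s_{m,i}=\log(b_m(i+1)/b_m(i))$ is bounded, and the second differences of $\log b_m$ are at least $-C/j$ within distance $c_1j/2$ of $i$. Hence
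$$b_m(i+l)\ge b_m(i)\,(1+s_{m,i}\,l-Cl^2/j)$$
for $|l|\le c_1j/2$. For large $C$ this holds for the other $l$ too, since the right side is then negative. Take $i=(y-U)/\dc$ and $l=-w/\dc$, and integrate over those $(U,m)$ for which $i$ is an integer as above. The part of $p^j(y)$ left out is at most $Ce^{-cj}$. \qed

\begin{lem}\label{L4}
Under the hypotheses of Theorem \ref{T1}, $q^n(0,y)\ge cn^{-1/2}p^n(y)$.
\end{lem}

\pf The steps are exchangeable under $P^*=P_0[\,\cdot\,|S_n=y]$. Extend the path to all integer times by $S_{i+n}=S_i+y$. Its range is a union of residue classes modulo $y$; let $R$ be their number. Each site of the range has a last visit. The times of these visits form an $n$-periodic set with $R$ elements in $[0,n)$. A cyclic shift of the steps by such a time produces a path that does not return to $0$. Hence $q^n(0,y)/p^n(y)\ge E^*R/n$.

Fix $w_1\ne w_2$ in the support of $p$. Since $p^n(y)=e^{-o(n)}$, both values occur at least $cn$ times among the steps, with $P^*$-probability $1-O(e^{-cn})$. For $k\le n/2$ let $m$ count the $i\le k$ with $\{Y_i,Y_{k+i}\}=\{w_1,w_2\}$. Given such a multiset of steps, the $k$ indicators have means at least $c$ and covariances $O(1/n)$. So $P^*[m<ck]\le C/k$ by Chebyshev's inequality.

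Given everything except the order within these $m$ pairs, $S_k$ is a constant plus $w_1-w_2$ times a binomial $(m,\frac12)$ variable. By unimodality of the binomial law,
$$P^*[S_k\equiv0\ ({\rm mod}\ y)]\le C/\sqrt k+C/|y|\le C/\sqrt k .$$
The left side is unchanged if $k$ is replaced by $n-k$. So the number $Q$ of pairs $(i,j)\in[0,n)^2$ with $S_i\equiv S_j$ satisfies $E^*Q\le Cn^{3/2}$. The Cauchy--Schwarz inequality gives $R\ge n^2/Q$, and Jensen's inequality gives $E^*R\ge c\sqrt n$. \qed

\section{Estimation of $q^n(x,y)$ for general walks}

\sub{3.1.} We first show that near a given point $p^n$ is approximately a mixture of exponentials. Let $E^*$ denote expectation under $P_0[\,\cdot\,|S_n=z]$.

\begin{lem}\label{L5}
Let $h\to\infty$, $N:=n/h^2\to\infty$ and $I_n(z)\le a_\circ N$. There are random variables $\theta,\eta$, with $|\theta|\le C/h$ and $\eta=\frac12\sigma^2\theta^2+o(h^{-2})$ uniformly, such that for each $A$ and all admissible $(k,v)$ with $|v|\le Ah$, $|k|\le Ah^2$,
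\begin{equation}\label{ratio}
\frac{p^{n-k}(z-v)}{p^n(z)}=E^*e^{\theta v-\eta k}+O(\Delta),\qquad \Delta=\frac{|v|+|k|/h}{\sqrt n}.
\end{equation}
If $z>0$ and $h=n/z$, then also $E^*(\theta-z/n_*)_+=o(1/h)$.
\end{lem}

\pf Take $\Gamma=[-h,h]$, so that $n\rho=o(N)$. Sorting paths by the number $K$ and the sum $z-d$ of their long steps,
$$p^{n-k}(z-v)=\sum_{K,d}\pi_{k,v}(K,d),\qquad \pi_{k,v}(K,d)=\binom{n-k}Kr^{*K}(z-d)\,\bar p^{\,n-K-k}(d-v).$$
We may suppose $(k,v)\ne(0,0)$, so that $\Delta\ge1/n$. The terms with $K>n/4$ total at most $4^n\rho^{n/4}=o(p^n(z)/n)$ and can be ignored.

For $K\le n/4$ and any $\theta=O(1/h)$ put
$$W=\binom nKr^{*K}(z-d)\,e^{-\theta d}Z^{n-K}n^{-1/2},\qquad \eta=\log Z-\log(1-K/n).$$
We have $\binom{n-k}K/\binom nK=(1-K/n)^k\exp O(k^2K/n^2)$ and $k^2/n^2=O(\Delta/N)$. By (\ref{tilt}) and Lemma \ref{L1},
\begin{equation}\label{term}
\pi_{k,v}=e^{\theta v-\eta k+O(\Delta K/N)}\big(\pi_{0,0}+O(\Delta W)\big),\qquad \pi_{0,0}\le CW .
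\end{equation}

Put $B=\sigma^2+a_\circ+2$. Let $\e_n\to0$ so slowly that $(2en\rho/\e_nN)^{\e_n}\le e^{-B}$. Call $(K,d)$ {\it good} if $K\le\e_nN$ and $|d|\le Bn/h$. For a good pair choose $\theta$ so that $\mu=d/(n-K)$. Then $\theta=d/n_*+o(1/h)$, $\eta$ has the stated form, and $W\le C\pi_{0,0}$ by Lemma \ref{L1}(b). Thus $\pi_{k,v}=\pi_{0,0}(e^{\theta v-\eta k}+O(\Delta))$.

For the other pairs use (\ref{term}) with $\theta=\pm1/h$ of the sign of $d$. Since $|v|/h+|k|/h^2=\sqrt N\Delta$, it gives $|\pi_{k,v}-\pi_{0,0}|\le C\sqrt N\Delta\,2^KW$. The sum of $2^KW$ over these pairs is at most
$$n^{-1/2}e^{\sigma^2N}\Big[e^{2n\rho-BN}+\sum_{K>\e_nN}\frac{(2n\rho)^K}{K!}\Big]\le e^{-N}p^n(z).$$
Now $\pi_{0,0}/p^n(z)$ is the conditional law of $(K,d)$. So (\ref{ratio}) follows if we keep $\theta,\eta$ on the good pairs and set them equal to $0$ elsewhere.

For the last assertion use $\pi_{0,0}\le CW$ with $\theta=z/n_*$. The good pairs with $d>(1+\e)z$ contribute at most $Cn^{-1/2}\exp\{-(\frac12+\e+o(1))z^2/n_*\}$ to $p^n(z)$. This is $o(p^n(z))$ by (\ref{low}). \qed

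\begin{prop}\label{P2}
In the setting of Lemma \ref{L5}, uniformly for $|x|\le a_\circ h$ and $y=x+z$,
$$\frac{q^n(x,y)}{p^n(z)}=E^*\big[1-e^{-|\theta|\sigma^2a^*(x)-\theta x}\big]+o(\bx/h).$$
\end{prop}

\pf Divide (\ref{fp}) by $p^n(z)$ and replace $p^{n-k}(y)/p^n(z)$ by $E^*e^{-\theta x-\sigma^2\theta^2k/2}$. For $k\le Ah^2$ the error is $o(|x|/h+k/h^2)$ by (\ref{ratio}). Its sum against $f_x(k)\le C\bx k^{-3/2}$ is $o(\bx/h)$. For $k>Ah^2$, with $A\ge a_\circ^2$, the original terms contribute $O(\bx/(h\sqrt A))$ by Lemma \ref{L2}. So do the new terms, since $\theta x$ is bounded independently of $A$. Let $A\to\infty$ and apply (\ref{lap}). \qed

\noindent{\it Proof of Proposition \ref{P1}.} Put $z=y-x$ and $I=I_n(z)$. As $q^n(x,y)\le p^n(z)$, the bound involving $I$ needs proof only along sequences with $\bx\sqrt{I/n}\to0$. If $I$ is bounded, use $q^n(x,y)\le Cn^{-1/2}P_x[\tau>n/2]\le C\bx/n$. If $I\to\infty$, use Proposition \ref{P2} with $h=\sqrt{n/I}$.

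For the other bound we may suppose $y\neq0$, $|x|\le|y|$ (by duality) and $\bx|y|/n\to0$. If $y=O(\sqrt n)$, use (\ref{U}). Otherwise $I\le Cy^2/n$, and the bound just proved applies. \qed

\noindent{\it Proof of Theorem \ref{T2}(i).} Take $h=n/|z|$. By (\ref{ratio}) with $(k,v)=(0,\dc)$, condition (\ref{crit}) means $E^*\theta\sim z/n_*$. By symmetry we may now suppose $z>0$. For $|x|\le a_\circ h$ we have $y\sim z$, and hence
$$\Psi_n(x,y)=1-e^{-\la(x)z/n_*}+o(\bx/h).$$
If $E^*\theta\sim z/n_*$, the last assertion of Lemma \ref{L5} yields $E^*|\theta-z/n_*|=o(1/h)$, and Proposition \ref{P2} gives (\ref{U}). Conversely, assume (\ref{U}) and compare it with Proposition \ref{P2}. The case $x=0$ gives $E^*|\theta|\sim z/n_*$. The case $x=1$ then gives $E^*\theta\sim z/n_*$. \qed

\sub{3.2.} {\it Proof of Theorem \ref{T1}.} In this proof $k$ is always a multiple of $\dc$. Put
$$\psi(k)=1-\frac{p^{n-k}(y)}{p^n(y)},\qquad \kappa=\frac{q^n(0,y)}{p^n(y)}=\sum_{k>0}f_0(k)\psi(k).$$
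By Lemma \ref{L4}, $\kappa\ge cn^{-1/2}$. We show that the series for $\kappa$ has no serious cancellation and that each single term is negligible.

Apply Lemma \ref{L3} with $j=n-k$, $0<k\le n/2$, and sum against $p^k(w)$. The linear term disappears because $EY=0$, leaving
$$p^n(y)\ge(1-Ck/n)\,p^{n-k}(y)-Ce^{-cn}.$$
As $p^n(y)=e^{-o(n)}$, there is $\e>0$ such that $\psi(k)\ge-Ck/n$ for $0<k\le\e n$. Using Lemma \ref{L2} for $k>\e n$, we see that the negative terms of the series total $O(n^{-1/2})$. Therefore
\begin{equation}\label{abs}
\sum_{k>0}f_0(k)|\psi(k)|\le C\kappa .
\end{equation}

Next apply Lemma \ref{L5} with $z=y$, $N=I_n(y)\vee\log n$ and $v=0$. Put $\alpha=E^*\eta$ and $\beta=\frac12E^*\eta^2$. Since $\eta\to0$ uniformly, for each fixed $k$ of either sign
$$\psi(k)=\alpha k-\beta k^2(1+o(1))+o(n^{-1/2}).$$
Using (\ref{abs}) at two values of $k$ with $f_0(k)>0$, we find that $\alpha/\kappa$ and $\beta/\kappa$ are bounded. Any limit point $(\alpha_0,\beta_0)$ of this pair satisfies $\sum f_0(k)|\alpha_0k-\beta_0k^2|<\infty$, by Fatou's lemma. Since $f_0(k)\asymp k^{-3/2}$ for large $k$, this forces $\alpha_0=\beta_0=0$. We conclude that
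\begin{equation}\label{key}
\psi(k)=o(\kappa)\ \mbox{ for each fixed }k,\qquad \sum_{k>0}k^{-3/2}|\psi(k)|\le C\kappa .
\end{equation}

Put $j=n'-n$. Formula (\ref{fp}) can be written as
$$q^{n'}(x,y)=p^{n'}(y-x)-p^n(y)+p^n(y)\sum_{k>0}f_x(k+j)\psi(k).$$
By (\ref{A}), $f_x(k+j)$ differs from $\dc\sigma^2a^*(x)\g_k(x)/k$ by at most $\e(k)\bx k^{-3/2}$, where $\e(k)\to0$ does not depend on $x$. So (\ref{key}) gives (\ref{main}) with the error $o(\bx q^n(0,y))$. Taking $x=0$ shows that $F:=F_n(0,y)\sim q^n(0,y)$. This proves (i), and (ii) follows from Lemma \ref{L4} and Proposition \ref{P1}.

For (iii) fix $x$. By (\ref{key}), $F_n(x,y)\sim F$. Take $s$ from Lemma \ref{L3} at time $n$, so that
$$\chi(w):=p^n(y-w)-p^n(y)-sw+C(1+w^2)p^n(y)/n\ge0\qquad(w\in\dc\Z).$$
For fixed $k>0$ we have $\sum_wp^k(w)\chi(w)=p^n(y)[-\psi(-k)+O(1/n)]=o(F)$. Choose $k$ with $p^{k-j}(x)>0$. Then $p^k(x+w)\ge cp^j(w)$, so $\sum_wp^j(w)\chi(x+w)=o(F)$. This says that
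$$p^{n'}(y-x)-p^n(y)=sx+o(F).$$
The case $x=\dc$ identifies $s$ up to $o(F)$, and (i) gives $q^{n'}(x,y)=a^*(x)F+sx+o(F)$. The left side is non-negative for large $x$ of both signs, so $|s|\le(\sigma^{-2}+o(1))F$. If $\sigma^2a^*(x)>|x|$, the main term is therefore at least $cF$, and (\ref{fixed}) follows. \qed

\section{Estimation of $q^n(x,y)$ in the absence of long steps}

In this section $\Gamma=(-\infty,L]$ with $L\le\infty$, $\theta>0$, and (T) holds with $h=1/\theta$. Thus $\log Z\sim\sigma^2\theta^2/2$ and $\mu\sim\sigma^2\theta$. The comparison of a walk of small drift with a centred one is familiar from corrected diffusion approximations \cite{Si}.

\sub{4.1.} Put $\om=1\wedge\theta\bx$.

\begin{lem}\label{L6}
{\rm (a)} For $uv\ne0$, $\sum_k\tq^k(u,v)\le C(|u|\wedge|v|)$.

{\rm (b)} For all $x$ and $k\ge1$, $\tilde P_x[\tau>k]\le C\bx(\theta+k^{-1/2})$.

{\rm (c)} If $\theta\sqrt n\to\infty$, then uniformly for $n/5\le k\le n$, $x\ge-1/\theta$ and $y\in\Z$,
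$$\tq^k(x,y)=\big(1-e^{-\theta\la(x)}\big)\tp^k(y-x)+o(\om n^{-1/2}).$$
\end{lem}

\pf As $Z\ge1$, (\ref{tilt}) and (\ref{qb}) give $\sum_k\tq^k(u,v)\le\sum_k\tq^k(v,v)\le C|v|$. Duality completes (a).

Let $x\ge-1/\theta$. By the change of measure,
\begin{equation}\label{tf}
\tilde f_x(j)\le e^{-\theta x}Z^{-j}f_x(j)\le C\om\theta^{-1}j^{-3/2}Z^{-j},
\end{equation}
and $\tilde P_x[\tau<\infty]=e^{-\theta x}E_x[Z^{-\tau};\mbox{no long step up to time }\tau]$. Dropping the restriction changes the expectation by at most
$$\rho\sum_{j\ge0}Z^{-j}P_x[\tau>j]\le C\rho\theta^{-2}\om=o(\om).$$
So (\ref{lap}) gives $\tilde P_x[\tau=\infty]=1-e^{-\theta\la(x)}+o(\om)$. With (\ref{tf}) this proves (b), which is trivial for $x<-1/\theta$.

For (c) we may suppose that $(k,y-x)$ is admissible, and write
$$\tq^k(x,y)-\tilde P_x[\tau=\infty]\,\tp^k(y-x)=\sum_j\tilde f_x(j)\big[\tp^k(y-x)-\tp^{k-j}(y)\big].$$
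For $j\le k/2$ the bracket is $O((|x|+j\theta)/n)$ by Lemma \ref{L1}(c). By (\ref{tf}),
$$\sum_j\tilde f_x(j)(|x|+j\theta)\le|x|e^{-\theta x}+C\om/\theta\le C\om/\theta .$$
For $j>k/2$ use (\ref{tf}) and $\tp^i\le C(i+1)^{-1/2}$. Both ranges contribute $O(\om/(\theta n))=o(\om n^{-1/2})$. \qed

From now on until the end of 4.2, let $z=y-x=n\mu$ with $(n,z)$ admissible, and let $\theta\sqrt n\to\infty$. Then $\theta\sim z/n_*$, $\tp^n(z)\asymp n^{-1/2}$, and $\bar q^n(x,y)/\bar p^n(z)=\tq^n(x,y)/\tp^n(z)$. Lemma \ref{L6}(c) gives
\begin{equation}\label{same}
\bar q^n(x,y)/\bar p^n(z)\sim1-e^{-\theta\la(x)}\sim\Psi_n(x,y)\qquad(x\ge0).
\end{equation}
For the second equivalence, note that $y\sim z$ if $\theta x$ is bounded, and that both sides tend to $1$ if $\theta x\to\infty$. The same lemma, duality and Lemma \ref{L1}(a) give
\begin{equation}\label{tqb}
\tq^k(u,v)\le C\theta(|u|\wedge|v|)n^{-1/2}\qquad(uv\ne0,\ n/5\le k\le n).
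\end{equation}

\sub{4.2.} We turn to paths that must jump over the origin.

\begin{prop}\label{P3}
Let $b\le L$ be an integer with $b\to\infty$ and $b\theta\to0$. Uniformly for $-y\le x<0$,
$$\frac{\bar q^n(x,y)}{\bar p^n(z)}=\theta\la(x)(1+o(1))+O(\theta R),\qquad R=\sum_{w>b}\big(p(w)+\tp(w)\big)w^2(w\wedge|x|).$$
\end{prop}

\pf Decomposing at the first entrance into $[0,\infty)$,
$$\tq^n(x,y)=\sum_{u,v\ge1}\tp(u+v)H(u,v),\qquad H(u,v)=\sum_{k=0}^{n-1}\tq_-^k(x,-u)\,\tq^{n-1-k}(v,y).$$
Split the last sum at $n/2$. Apply (\ref{tqb}) to the factor with the longer time and Lemma \ref{L6}(a) to the other. This gives $H(u,v)\le C\theta(u\wedge|x|)vn^{-1/2}$, so the terms with $u+v>b$ contribute $O(\theta Rn^{-1/2})$. The corresponding terms of (\ref{lam}) contribute $O(R)$. Also $\tp(w)\sim p(w)$ for $0<w\le b$. It therefore suffices to prove that
\begin{equation}\label{H}
H(u,v)\sim\theta\,G(x,-u)\la(v)\,\tp^n(z)
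\end{equation}
uniformly for $u+v\le b$ with $p(u+v)>0$.

If $k>3n/4$, then $k\mu-(|x|-u)\ge z/4$, since $|x|\le z/2$. So $\tp^k(|x|-u)=o(n^{-1/2})$ by Lemma \ref{L1}(a). Apply Lemma \ref{L6}(c) to $\tq^k(x,-u)=\tq^k(u,-x)$, using the starting point nearer to $0$. The result is $o(\theta(u\wedge|x|)n^{-1/2})$, so these $k$ are negligible by Lemma \ref{L6}(a) and (\ref{G}). For $k\le3n/4$, Lemmas \ref{L6}(c) and \ref{L1}(c) give
$$\tq^{n-1-k}(v,y)=\theta\la(v)\big[\tp^{n-k}(y+u)+o(n^{-1/2})\big].$$
Thus (\ref{H}) reduces to
\begin{equation}\label{V}
V:=\sum_{k\le3n/4}\tq_-^k(x,-u)\,\tp^{n-k}(y+u)\sim G(x,-u)\,\tp^n(z).
\end{equation}

We first check that for $-3b\le x'<0$,
\begin{equation}\label{near}
\sum_{k>\theta^{-2}}q_-^k(x',-u)+\sum_{k\ge0}\big|\tq_-^k(x',-u)-q_-^k(x',-u)\big|=o(|x'|\wedge u).
\end{equation}
The exponential factor in (\ref{tilt}) tends to $1$. By (\ref{qb}), the first sum in (\ref{near}) and $\sum_k(1-Z^{-k})q_-^k(x',-u)$ are both $O(\theta|x'|u)$. Decomposing at the first long step,
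$$\sum_kZ^{-k}(q_-^k-\bar q_-^k)(x',-u)\le Cu\rho\sum_jZ^{-j}P_{x'}[\tau>j]=o(\theta|x'|u).$$
Since $\theta|x'|u\le3b\theta(|x'|\wedge u)$, (\ref{near}) follows.

Let $T=\inf\{k\ge0:S_k\ge-3b\}$. The site $-u$ is not visited before $T$, so
$$V=\tilde E_x\Big[\sum_{k\le3n/4-T}\tq_-^k(S_T,-u)\,\tp^{n-T-k}(y+u);\ S_T<0\Big].$$
The inner sum is always at most $C(u\wedge|x|)n^{-1/2}$. Put ${\cal A}=\{T\le2n/3,\ S_T\le(-2b)\vee x\}$. If $x\ge-3b$, this event is certain. Otherwise Chebyshev's inequality and Lemma \ref{L6}(a), translated to the level $-3b$, give
$$\tilde P_x[{\cal A}^c]\le Cn/z^2+C\sum_{i\ge1}i\sum_{w>i+b}\tp(w)\longrightarrow0 .$$
On ${\cal A}$ we have $G(S_T,-u)\sim G(x,-u)$ by (\ref{G}). By (\ref{near}) and Lemma \ref{L1}(c), the inner sum then equals $G(x,-u)[\tp^{n-T}(y-S_T)+o(n^{-1/2})]$. Finally, ${\cal A}$ is determined by time $2n/3$, so
$$\tilde E_x[\tp^{n-T}(y-S_T);{\cal A}]=\tp^n(z)-\tilde P_x[{\cal A}^c,S_n=y]=\tp^n(z)+o(n^{-1/2}).$$
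This proves (\ref{V}). \qed

\sub{4.3.} {\it Proof of Theorem \ref{T2}(ii).} We first prove sufficiency. Both sides of (\ref{equiv}) vanish if $y=0$, and both obey duality. So let $|x|\le y$, $y>0$ and $z=y-x$, with $(n,z)$ admissible. If $x<0$ and $P[Y\ge2]=0$, both sides vanish again. Hence we may suppose $\la(x)\ge c$.

Let $z=O(\sqrt n)$. Here we use only $E[Y^3;Y>0]<\infty$. If $y/\sqrt n\to\infty$, then $\Psi_n\to1$, and $q^n(x,y)\sim p^n(z)$ by (\ref{fp}) and (\ref{far}). Suppose $y=O(\sqrt n)$. If $x$ is bounded below, then $\Psi_n\ge c\bx y/n$ and (\ref{U}) suffices. If $x\to-\infty$, then \cite[Theorem 1.2]{U1}, applied to $-S_n$, states that $q^n(x,y)\sim\la(-\infty)(z/n_*)p^n(z)$. By (\ref{expo}) this is (\ref{equiv}).

Let $z/\sqrt n\to\infty$. Take $L=\infty$ and $\mu=z/n$. For $x\ge0$ use (\ref{same}). For $x<0$ use Proposition \ref{P3} with $b=\lfloor\theta^{-1/2}\rfloor$. The exponential moment gives $R\to0$, so $q^n(x,y)/p^n(z)\sim\theta\la(x)$. Since $\la$ has a finite limit at $-\infty$, we have $|x|(\la(-y)-\la(x))=o(z)$. Then (\ref{expo}) gives $\Psi_n(x,y)\sim\theta\la(x)$.

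Conversely, suppose $Ee^{\e Y}=\infty$ for all $\e>0$. Then $\gamma:=w^{-1}\log(1/p(w))\to0$ along some sequence $w\to\infty$. Choose $n\sim w/\sqrt\gamma$ with $n\equiv1\pmod{\dc}$, so that $w=o(n)$. From $p^n(w)\ge p(w)p^{n-1}(0)$ we get $I_n(w)\le\gamma w+C=o(w^2/n)$. By Proposition \ref{P1}, $q^n(0,w)/p^n(w)=o(w/n)$, whereas $\Psi_n(0,w)\sim w/n$. \qed

\section{Estimation of $q^n(x,y)$ for regularly varying tails}

We prove Theorem \ref{T3}. We may suppose $\delta<1$. The walk is aperiodic, and the index of $p$ is less than $-3$. We use Potter's bounds and Karamata's theorem \cite{BGT}. Put
$$z=y-x,\qquad t=\frac z{\sqrt n},\qquad L=\Big\lfloor\frac{\sqrt n}{t^2\wedge\log n}\Big\rfloor,\qquad M=E_x[\tau\wedge n].$$
Take $\Gamma=(-\infty,L]$. Then $\rho\le CL^{-2-\delta}=o(1/n)$. By (\ref{tail}), $M$ is equivalent to the double integral in (\ref{RV}), and $M\asymp n\wedge\bx\sqrt n$. Since $z/L\le2t^3$,
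\begin{equation}\label{pot}
p(w)\le Cp(z)\ \ (w\ge z/2),\qquad p(w)\le Ct^Cp(z)\ \ (w\ge L).
\end{equation}
Let $q_K$ be the contribution to $q^n(x,y)$ of the paths with exactly $K$ long steps. The theorem follows from the next two lemmas.

\begin{lem}
$\sum_{K\ge1}q_K\sim p(z)M$.
\end{lem}

\pf For $m<n$ put
$$\Phi_m(d)=\sum_{k=0}^mP_x[\tau>k,\ S_m-x=d,\ Y_1,\ldots,Y_m\le L].$$
Requiring only that the origin be avoided before the first long step, we get
\begin{equation}\label{qK}
q_K\le n^{K-1}\sum_dr^{*K}(z-d)\,\Phi_{n-K}(d).
\end{equation}
We have
\begin{equation}\label{Phi}
\sum_d\Phi_m(d)\le M,\qquad\sum_dd^2\Phi_m(d)\le2n_*M,\qquad\sum_de^{d/\sqrt n}\Phi_m(d)\le CM .
\end{equation}
The first bound is clear. The second follows from Wald's identity, which gives $E_x[(S_m-x)^2;\tau>k]\le\sigma^2E_x[\tau\wedge k]+n_*P_x[\tau>k]$. The third sum equals $Z^m\sum_{k\le m}\tilde P_x[\tau>k]$ with $\theta=1/\sqrt n$, and Lemma \ref{L6}(b) applies. Treating $d\le z/2$ and $d>z/2$ separately, we deduce from (\ref{pot}) and (\ref{Phi}) that for $A\ge1$,
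\begin{equation}\label{out}
\sum_{|d|>A\sqrt n}r(z-d)\Phi_m(d)\le Cp(z)M\,(A^{-2}+t^Ce^{-t/2}).
\end{equation}
For $|d|\le A\sqrt n$ we have $r(z-d)\sim p(z)$. Hence $\sum_dr(z-d)\Phi_m(d)\le(1+o(1))p(z)M$, uniformly in $m$.

In $r*r(w)$ one of the two steps is at least $w/2$, so $r*r\le C\rho r$ and $r^{*K}\le(C\rho)^{K-1}r$. Since $n\rho\to0$, (\ref{qK}) gives $\sum_{K\ge1}q_K\le(1+o(1))p(z)M$.

For the lower bound take $K=1$. Wherever the long step lands, the probability of then meeting the origin and ending at $y$ is at most $\max_{j\le n}p^j(y)$. This is $o(n^{-1/2})$ by (\ref{far}), because $y\ge z/2$. Therefore
$$q_1\ge\sum_{|d|\le A\sqrt n}r(z-d)\big[\Phi_{n-1}(d)-o(n^{-1/2})M\big].$$
From $P_x[\tau>k,Y_i>L]\le\rho P_x[\tau>k\wedge(i-1)]$ we get $\sum_d\Phi_{n-1}(d)\ge(1-2n\rho)M$. With (\ref{Phi}) this gives $q_1\ge(1-CA^{-2}-o(1))p(z)M$. Let $A\to\infty$. \qed

\begin{lem}
$q_0=\g_n(z)\Psi_n(x,y)(1+o(1))+o(p(z)M)$.
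\end{lem}

\pf Suppose first that $t>(\log n)^{2/3}$. Tilting with $\theta=\sqrt{(\log n)/n}$ gives
$$q_0\le\bar p^n(z)\le\exp\{-t\sqrt{\log n}+\sigma^2\log n\}.$$
Since $p(z)\ge(t\sqrt n)^{-C}$, both this bound and $\g_n(z)$ are $o(p(z))$.

Now let $t\le(\log n)^{2/3}$, and choose $\theta$ so that $\mu=z/n$. Then $\theta\sim z/n_*$ and $\theta L\to0$. For $u\le1$ we have $|e^u-1-u-u^2/2|\le C|u|^{2+\delta}$. Hence
$$\log Z(s)=\sigma^2s^2/2+O(L^{-2-\delta})\qquad(0\le s\le1/L).$$
The function $n\log Z(s)-sz$ attains its minimum at $s=\theta$, and the minimum is thus $-z^2/2n_*+o(1)$. By (\ref{tilt}) and Lemma \ref{L1}(b), $\bar p^n(z)\sim\g_n(z)$. For $x\ge0$ the lemma now follows from (\ref{same}).

Let $x<0$, so that $|x|\le y\le z$. Put $\gamma=\sum_{w>L}w^2p(w)$. By Karamata's theorem and (\ref{pot}), $\gamma\le CL^3p(L)\le Cn^{3/2}t^Cp(z)$. Since $|x|\sqrt n\le CtM$,
\begin{equation}\label{negl}
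\g_n(z)\,\theta|x|\gamma\le Ct^Ce^{-t^2/2\sigma^2}p(z)M=o(p(z)M).
\end{equation}
Proposition \ref{P3} with $b=L$ gives $q_0=\g_n(z)[\theta\la(x)(1+o(1))+O(\theta|x|\gamma)]$. It remains to show that
\begin{equation}\label{last}
\Psi_n(x,y)=\theta\la(x)(1+o(1))+O(\theta|x|\gamma).
\end{equation}

By (\ref{G}) and (\ref{lam}), $\la(-u)\le Cu^{1-\delta}$ for $u\ge1$. So the exponent in $\Psi_n$ tends to zero, and we need only estimate the right side of (\ref{expo}). Let $\la^\circ$ be the part of (\ref{lam}) with $u+v\le L$. At both $x$ and $-y$ we have $0\le\la-\la^\circ\le Cz\gamma$. If $|x|\ge2L$, then $\la^\circ(-y)\sim\la^\circ(x)$ by (\ref{G}). If $|x|<2L$, then $|x|G(-y,-u)\le CL\,G(x,-u)$ for $u\le L$, so $|x|\la^\circ(-y)\le CL\la(x)$. As $L=o(z)$, in both cases
$$|x|\,|\la(-y)-\la(x)|=o(z\la(x))+O(z|x|\gamma).$$
Substituting this into (\ref{expo}) gives (\ref{last}). \qed

\end{document}
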